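\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[The Euler characteristic of the Fermi sea]{Multipartite entanglement and the Euler characteristic of the Fermi sea in all dimensions}
\author{Claude}
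\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula of Tam, Claassen and Kane for the multipartite information of a free Fermi gas in every dimension $d\geq2$, with the short distance cutoff imposed by smoothing the edges of the regions. For $d+1$ regions meeting at a point, the information is asymptotic to an explicit constant times the Euler characteristic of the Fermi sea times the $d$-th power of the logarithm of the cutoff. This holds for the von Neumann, R\'enyi and charge-weighted entropies. The proof rests on showing that the logarithm of a Wiener--Hopf determinant in dimension $d$ is, up to a small error, a polynomial of degree $d+1$ in the logarithm of its symbol.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic growth of the entanglement entropy of a Fermi gas on the line \cite{CC} can be read as an index formula. Its coefficient counts the intervals making up the Fermi sea $\Gamma$, and so computes the Euler characteristic $\chi(\Gamma)$. In dimension $d\geq2$ the leading term of the entropy, conjectured in \cite{GK} and established in \cite{LSS}, depends on the shape of $\Gamma$. One would therefore like to know whether entanglement still detects $\chi(\Gamma)$.

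An answer was proposed by Tam, Claassen and Kane \cite{TCK}. Take $d+1$ regions which meet at a point and form the alternating sum of the entropies of all their unions. They predict that this sum grows like a universal multiple of $\chi(\Gamma)\log^d\Lambda$, where $\Lambda$ is the ratio of the size of the regions to a short distance cutoff. For $d=3$, and for a charge-weighted entropy when $d=2$, they find respectively
\begin{equation}\label{tck}
\frac{\chi(\Gamma)}{5\pi^2}\log^3\Lambda\qquad\mbox{and}\qquad\frac{3\chi(\Gamma)}{4\pi^2}\log^2\Lambda .
\end{equation}
The density correlations underlying (\ref{tck}) have since been measured \cite{Da}. A related statement about transport has been proved for $d=1$ by Hu and Shapiro \cite{HuS}. We know of no proof of (\ref{tck}) with any form of the cutoff.

Two steps in the derivation of (\ref{tck}) are formal. First, the entropy is written as a series in the cumulants of the particle number \cite{KL}, and the cumulants of order greater than $d+1$ are discarded by power counting. The expected scaling reflects cancellations in fermion loops, studied in \cite{NM,KM,DDMS}, but the series itself need not converge. Second, the cumulant of order $d+1$ is evaluated with the formula $\chi(\Gamma)|\det(q_1,\dots,q_d)|$ for the density correlation. Tam and Kane \cite{TK} obtained this formula in all dimensions by triangulating $\Gamma$. As they point out, it fails when the momenta $q_i$ are nearly dependent, and these momenta have to be integrated over.

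On the analytic side the problem concerns truncated Wiener--Hopf operators on a dilated domain $L\Gamma$. For smooth functions of such operators the trace has an expansion in descending powers of $L$ beginning with $L^d$, developed by Kac, Roccaforte and Widom \cite{K,R,W}. For non-smooth functions such as the entropy, two terms are known \cite{S}. The quantity we need lies at order $L^0$.

We reach it in three steps. In Section \ref{factor} we obtain the logarithm of the determinant by integrating its differential along a path of symbols. An approximate Wiener--Hopf factorisation along the path shows that each further power of the logarithm of the symbol costs a factor $L^{-1}$. In Section \ref{top} we find the limit of the density correlation as a distribution, including at dependent momenta. In Section \ref{logs} we rewrite the limit as an integral over straight lines and evaluate it.

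The following features of the result are new.

$\bullet$ The formula is proved for every $d\geq2$ and every bounded smooth Fermi sea. No convexity or curvature condition is needed.

$\bullet$ The constant is found in closed form in all dimensions and for a general entropy function. It reproduces both numbers in (\ref{tck}).

$\bullet$ For $d+1$ separated regions of any shape with smoothed edges, the information converges as $L\to\infty$. The limit depends on $\Gamma$ only through the factor $\chi(\Gamma)$.

$\bullet$ No cumulant series is summed. We bound the remainder after finitely many cumulants, uniformly enough to handle all R\'enyi indices.

The cutoff deserves a precise statement. In units of the Fermi wavelength our regions have size $L$, and their edges are smoothed over a distance $\ep L$, so that $\Lambda=1/\ep$. We allow $\ep$ to be as small as $L^{-\delta}$ for some $\delta>0$, which gives growth of order $\log^dL$. In \cite{TCK} the edges are sharp and the cutoff is the Fermi wavelength itself. We prove nothing about that regime, nor about interacting fermions.

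Notation is fixed in Section \ref{defs}, and Section \ref{dets} expresses entropies through determinants. Section \ref{main} states the theorem and sketches its proof. Section \ref{estimates} contains the operator estimates, and the last three sections carry out the steps described above.

\section{Definitions and Background}\label{defs}

\subsection{The Fermi Projection}

Throughout, $d\geq2$ and $\Gamma\subset\R^d$ is the interior of a compact smooth $d$-dimensional manifold with boundary. We fix a Morse function $r$ on $\R^d$ with $\Gamma=\{r<0\}$, which is a positive multiple of $|\xi|^2$ outside a compact set and has no critical point in $\{|r|\leq3\}$. By Morse theory
\begin{equation}\label{morse}
\chi(\Gamma)=\sum_{\xi\in\Gamma,\ \nabla r(\xi)=0}\sgn\det\nabla^2r(\xi).
\end{equation}
We also fix $\beta\in C_c^\infty(\{|r|<1\})$ with $0\leq\beta\leq1$ and $\beta=1$ on $\{|r|\leq1/2\}$, and an open ball $B\supset[-1,1]^d$.

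For $L\geq2$ and $h=1/L$, the Fermi projection on $L^2(\R^d)$ is $P=1_\Gamma(-ih\nabla)$, and $P^\perp=1-P$. Functions of $x$ act by multiplication. The Fourier transform is normalised by $\phi(x)=\int\hat\phi(q)e^{iq\cdot x}dq$. In the rescaled momentum variable $\xi$, the operator $P$ is multiplication by $1_\Gamma$ and $\phi$ has the kernel $h^{-d}\hat\phi((\xi-\xi')/h)$.

We write $\|\cdot\|_p$ for the Schatten (quasi-)norms and $\la q\ra=(1+|q|^2)^{1/2}$. Constants never depend on $L$ or on the parameter $\ep$ below.

\begin{lemma}\label{schatten}
For $0<p\leq1$ we have $\|1_BP\|_p^p\leq C_pL^d$.
\end{lemma}

\begin{proof}
Cover $L\Gamma$ by $O(L^d)$ disjoint unit cubes $\square$. The operators $1_B1_\square(-i\nabla)$ are unitarily equivalent to one another. Each is a product of bounded operators and an operator with Schwartz kernel, so it lies in every Schatten class. Now use the subadditivity of $\|\cdot\|_p^p$.
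\end{proof}

\subsection{Windows and Entropies}

\begin{defn}
A {\bf window} of scale $\ep$ is a function $w\in C_c^\infty(B)$ with $0\leq w\leq1$ such that, for all $k\geq1$ and $0<\eta<1$,
$$|\nabla^kw|\leq C_{k,\eta}\,\ep^{-k}\min(w,1-w)^{1-\eta}.$$
A {\bf test function} is a function $f\in C[0,1]\cap C^\infty(0,1)$, with real values, such that for some $0<\gamma<1$ and all $k\geq0$
$$|f^{(k)}(t)|\leq C_k\,(t(1-t))^{\gamma-k}.$$
\end{defn}

The constants $C_{k,\eta}$ are regarded as fixed. A window is a smoothed indicator function. It selects the subsystem generated by the fields $\sqrt{w(x)}\,\psi(x)+\sqrt{1-w(x)}\,\psi'(x)$, for $x$ in the support of $w$, where $\psi$ is the field of the gas and $\psi'$ is an auxiliary field in its vacuum. The one-particle density of this subsystem is $\sqrt wP\sqrt w$, which has the same non-zero eigenvalues as $PwP$. Its von Neumann, R\'enyi and charge-weighted entropies are therefore $\Tr f(PwP)$ for the test functions
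\begin{gather*}
f_1(t)=-t\log t-(1-t)\log(1-t),\qquad f_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}\quad(\alpha>0,\ \alpha\neq1),\\
f_Q(t)=t(1-t)\log\frac{1-t}{t}.
\end{gather*}
The last gives the covariance of the particle number with minus the logarithm of the reduced state.

Let $E=\{0,\dots,d\}$. For windows $w_0,\dots,w_d$ with disjoint supports and $S\subset E$, the sum $w_S=\sum_{j\in S}w_j$ is again a window. The {\bf multipartite information} is
$$\cI_f(w_0,\dots,w_d)=\sum_{\emptyset\neq S\subset E}(-1)^{|S|+1}\Tr f(Pw_SP).$$

\section{Determinants}\label{dets}

\subsection{Cumulant Formulae}

For complex valued $\phi\in C_c^\infty(B)$ put
$$\Delta(\phi)=\det\big(1+P(e^\phi-1)P\big).$$
If $\Delta(s\phi)\neq0$ for $0\leq s\leq1$, we define $F(\phi)=\log\Delta(\phi)$ by continuity from $s=0$. The {\bf cumulants} are the symmetric multilinear forms
$$\kappa_m(\phi_1,\dots,\phi_m)=\partial_{s_1}\cdots\partial_{s_m}F(s_1\phi_1+\dots+s_m\phi_m)\big|_{s=0}.$$
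They are the connected correlations of the weighted particle numbers $\int\phi_j\psi^*\psi$.

Let $q=(q_1,\dots,q_d)$ be a real $d\times d$ matrix with columns $q_j$. Put $q_0=-q_1-\dots-q_d$ and $q_S=\sum_{j\in S}q_j$. A {\em chain} is a sequence $\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_m\subsetneq E$, where $m=0$ is allowed. Expand the logarithm in its power series and compute the traces in momentum space. The terms multilinear in $\phi_0,\dots,\phi_d$ are indexed by ordered partitions of $E$, or equivalently by chains, and we obtain
\begin{gather}
\kappa_{d+1}(\phi_0,\dots,\phi_d)=\int\fs_{L\Gamma}(q)\prod_{j=0}^d\hat\phi_j(q_j)\,dq,\label{fourier}\\
\fs_\Gamma(q)=\sum_{\rm chains}\frac{(-1)^m}{m+1}\int_\Gamma\prod_{l=1}^m1_\Gamma(\xi+q_{S_l})\,d\xi.\label{corr}
\end{gather}
Note that $\fs_{L\Gamma}(q)=h^{-d}\fs_\Gamma(hq)$. We shall compare (\ref{fourier}) with
$$T(\phi_0,\dots,\phi_d)=\int|\det q|\prod_{j=0}^d\hat\phi_j(q_j)\,dq.$$

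\subsection{Relation to Entropy}

We pass from determinants to entropies by an almost analytic extension, as in \cite{HS}. For $z=x+iy$ with $0<x<1$ write $\varrho=x(1-x)$ and $\vartheta=|y|/\varrho$. In each half-plane the area element is $dA=\varrho\,dx\,d\vartheta$.

\begin{lemma}\label{almost}
Given a test function $f$ and an integer $N\geq1$, there is a real function $\mu$, vanishing unless $0<x<1$ and $\vartheta\leq1$, such that $|\mu|\leq C_N\varrho^{\gamma-2}\vartheta^N$ and the following hold.

(a) For every window $w$,
\begin{gather*}
\Tr f(PwP)=\int\log|\det(1-PwP/z)|\,\mu\,dA,\\
\big|\log|\det(1-PwP/z)|\big|\leq CL^d|y|^{-\gamma/2}.
\end{gather*}

(b) The integral $\int\re\big(\log(1-1/z)\big)^{d+1}\mu\,dA$ is equal to
\begin{equation}\label{cd}
c_d(f):=\frac{d+1}{\pi}\int_0^1\im\Big(\log\frac{1-t}{t}+i\pi\Big)^d\,\frac{f(t)\,dt}{t(1-t)}.
\end{equation}
\end{lemma}

\begin{proof}
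Choose a real $b\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let
$$\tilde f(z)=b(y/\varrho)\sum_{k\leq N+1}f^{(k)}(x)(iy)^k/k!$$
for $0<x<1$, and let $\tilde f=0$ elsewhere. Put $\mu=(2\pi)^{-1}(\partial_x^2+\partial_y^2)\re\tilde f$. Differentiation gives the bound on $\mu$. Since $\tilde f=O(\varrho^\gamma)$ and $\nabla\tilde f=O(\varrho^{\gamma-1})$, small circles about $0$ and $1$ contribute nothing in the uses of Green's formula below.

Thus $\re\tilde f$ is the logarithmic potential of $\mu$. This holds at every point, because $\mu\in L^p$ for some $p>1$. Subtracting the value at $0$ gives $f(t)=\int\log|1-t/z|\,\mu\,dA$ on $[0,1]$. Treating $t\leq|z|/2$ and $t>|z|/2$ separately, we see that $|\log|1-t/z||\leq C(t/|y|)^{\gamma/2}$. Summing over the eigenvalues of $PwP$ and using Lemma \ref{schatten} with $p=\gamma$ proves (a).

The function $u=\re(\log(1-1/z))^{d+1}$ is even in $y$ and harmonic off $[0,1]$. By Green's formula, $\int u\mu\,dA=\pi^{-1}\int_0^1f(t)\,\partial_yu(t+i0)\,dt$. At $t+i0$ the logarithm has the value $\log\frac{1-t}t+i\pi$ and the derivative $-1/(t(1-t))$. This gives (b).
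\end{proof}

\section{The Main Result and Outline of the Proof}\label{main}

\subsection{Statement of the Main Result}

For $x=(x_1,\dots,x_d)\in\R^d$ set $x_0=0$. Our regions are the parallelepipeds
$$A_j=\{x:\ 0<x_j-x_k<1\ \mbox{ for all }k\in E\setminus\{j\}\},\qquad j\in E.$$
They tile a neighbourhood of their common vertex $0$, and for $d=2$ they are the three parallelograms of a hexagon. The angles at the vertex play no role, because a linear change of variables only replaces $\Gamma$ by a linear image.

To smooth the edges, let $\theta(u)=0$ for $u\leq1$, $\theta(u)=1$ for $u\geq2$, and
$$\theta(u)=\Big(1+\exp\Big(\frac1{u-1}-\frac1{2-u}\Big)\Big)^{-1}\qquad(1<u<2).$$
Then $|\theta^{(k)}|\leq C_{k,\eta}\min(\theta,1-\theta)^{1-\eta}$ for $k\geq1$, and any other step with this property may be used. For $0<\ep\leq1/4$ define
\begin{equation}\label{cells}
w_j^\ep(x)=\prod_{k\neq j}\theta\Big(\frac{x_j-x_k}{\ep}\Big)\,\theta\Big(\frac{1-x_j+x_k}{\ep}\Big).
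\end{equation}
By the Leibniz rule $w_j^\ep$ is a window of scale $\ep$. It is supported in $A_j$.

\begin{thm}\label{mainthm}
Let $d\geq2$, let $\Gamma\subset\R^d$ be a bounded smooth Fermi sea, and let $f$ be a test function. There are $M$ and $L_0$ such that, with $\delta=1/(4M)$, the following hold uniformly for $L\geq L_0$ and $L^{-\delta}\leq\ep\leq1/4$.

1) For windows $w_0,\dots,w_d$ of scale $\ep$ with disjoint supports,
$$\cI_f(w_0,\dots,w_d)=\chi(\Gamma)\,\cJ_f(w_0,\dots,w_d)+O(L^{-1}\ep^{-M}),$$
where $\cJ_f$, given by (\ref{limit}) below, depends on neither $\Gamma$ nor $L$.

2) For the windows (\ref{cells}), and with $c_d(f)$ as in (\ref{cd}),
$$\cI_f(w_0^\ep,\dots,w_d^\ep)=\frac{(d+1)!}{(2\pi)^{2d}}\,c_d(f)\,\chi(\Gamma)\log^d\frac1\ep+O\Big(\log^{d-1}\frac1\ep\Big).$$

3) The connected correlation of the $d+1$ particle numbers is
$$\kappa_{d+1}(w_0^\ep,\dots,w_d^\ep)=(-1)^d\frac{(d+1)!}{(2\pi)^{2d}}\,\chi(\Gamma)\log^d\frac1\ep+O\Big(\log^{d-1}\frac1\ep\Big).$$
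\end{thm}

\begin{cor}\label{constants}
The coefficient of $\chi(\Gamma)\log^d(1/\ep)$ in part 2) is $((d+1)!)^2(2\pi)^{-2d}$ times the following number:

(i) for the von Neumann entropy, $2\zeta(d+1)$ if $d$ is odd and $0$ if $d$ is even;

(ii) for the charge-weighted entropy, $2\zeta(d)$ if $d$ is even and $0$ if $d$ is odd;

(iii) for the R\'enyi entropy, the coefficient of $k^{d+1}$ in $\dfrac{\sin\pi k}{(1-\alpha)\sin(\pi k/\alpha)}$.
\end{cor}

\subsection{Outline of the Proof of Theorem \ref{mainthm}}

By Lemma \ref{almost}, $\Tr f(Pw_SP)$ is an integral of $\log|\Delta(\phi_S)|$, where $\phi_S=\log(1-w_S/z)$. Because the supports are disjoint, $\phi_S=\sum_{j\in S}\phi_j$. So $\cI_f$ is an integral of finite differences of $\re F$ of order $d+1$. The proof has three parts.

{\bf 1.} Proposition \ref{poly} shows that $F$ agrees with its Taylor polynomial of degree $n$ up to $O(L^{d-n})$. Taking $n=d+1$, only $\kappa_{d+1}(\phi_0,\dots,\phi_d)$ survives in the finite difference. The singularities of $f$ force us to let $\phi$ be as large as a multiple of $\log L$. We can afford this because the factorisation is accurate to any power of $h$, while the exponentials in it cost only a fixed power.

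{\bf 2.} Proposition \ref{euler} shows that $\kappa_{d+1}=\chi(\Gamma)T+O(L^{-1})$. We first prove that the limit of $\fs_{L\Gamma}$ is unchanged by small linear deformations of $\Gamma$. The resulting covariance leaves no room for a term supported on $\{\det q=0\}$.

{\bf 3.} Proposition \ref{junction} evaluates $T$ for the regions $A_j$. Only lines crossing all the regions contribute. There are $(d+1)!$ possible orders of crossing, and each gives the same power of the logarithm.

\section{Norm and Trace Estimates}\label{estimates}

In this section and the next, operators are written in the variable $\xi$ and identified with their kernels.

\subsection{An Algebra of Kernels}

We need a class of operators which is almost commutative and is stable under the triangular truncation
$$(\sigma K)(\xi,\xi')=\beta(\xi)\beta(\xi')\,1_{\{r(\xi)>r(\xi')\}}\,K(\xi,\xi').$$
We define it by iterated commutators, in the spirit of \cite{Be}. Choose a finite set $\cV$ of smooth real vector fields, each constant outside a compact set, with two properties.

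(V1) For each $v\in\cV$, the function $v\cdot\nabla r$ is constant on $\{|r|\leq1\}$.

(V2) Every ball of some fixed radius lies in one of finitely many charts whose coordinate vector fields are restrictions of members of $\cV$.

To construct $\cV$, identify $\{|r|<3\}$ with $\partial\Gamma\times(-3,3)$. On $\{|r|<5/2\}$ use charts $(y,r)$, where $y$ is a local coordinate on $\partial\Gamma$ extending to a slightly larger patch. Cut off the fields $\partial_{y_i}$ outside these charts, and cut off $\partial_r$ by a function of $r$. On $\{|r|>2\}$ use Cartesian coordinates, with their fields cut off so as to vanish on $\{|r|\leq1\}$.

For $v\in\cV$ let $\delta_vK$ be the commutator of $v\cdot\nabla+\frac12\operatorname{div}v$ with $K$. As a distribution,
$$\delta_vK=\big(v(\xi)\cdot\nabla_\xi+v(\xi')\cdot\nabla_{\xi'}+\tfrac12\operatorname{div}v(\xi)+\tfrac12\operatorname{div}v(\xi')\big)K.$$
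For an integer $m>d$, let $|K|_m$ be the least constant such that
$$|\delta_{v_1}\cdots\delta_{v_k}K(\xi,\xi')|\leq|K|_m\,h^{-d}\la(\xi-\xi')/h\ra^{-m}\quad\mbox{a.e.}$$
for all $0\leq k\leq m$ and $v_i\in\cV$. By Schur's test, $\|K\|\leq C|K|_{d+1}$. The operator $v\cdot\nabla+\frac12\operatorname{div}v$ is essentially skew-adjoint on $C_c^\infty$. If $K$ and $\delta_vK$ are bounded, then $K$ preserves the domain of its closure, so $\delta_v$ obeys the Leibniz rule on such operators.

\begin{lemma}\label{algebra}
Let $m>d$. Then

(a) $|[K,K']|_m\leq Ch\,|K|_{m+1}|K'|_{m+1}$;

(b) $|\sigma K|_m\leq C|K|_m$;

(c) $|\phi|_m\leq C\|\phi\|_{C^{2m}}$ for $\phi\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}
(a) By the Leibniz rule it is enough to bound the kernel of $[K,K']$ itself, using at most one derivation on each factor. That kernel is
$$\int K(\xi,\zeta)K'(\zeta,\xi')\,d\zeta-\int K'(\xi,\zeta)K(\zeta,\xi')\,d\zeta.$$
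We use the inequality $\la\cdot\ra^{-m}*\la\cdot\ra^{-m}\leq C\la\cdot\ra^{-m}$. Where $|\xi-\zeta|$ or $|\zeta-\xi'|$ exceeds a fixed small constant, the spare order of decay supplies the factor $h$. So we may assume that $\xi$ and $\xi'$ are close, work in a chart from (V2), and restrict $\zeta$ to a fixed small coordinate ball centred at $(\xi+\xi')/2$.

In the second integral replace $\zeta$ by $\zeta^*=\xi+\xi'-\zeta$. The pair $(\zeta^*,\xi')$ is obtained from $(\xi,\zeta)$ by adding $\xi'-\zeta$ to both entries. By (V2), the derivatives of $K$ along such translations are controlled by $K$ and the $\delta_vK$. Hence, almost everywhere,
$$|K(\xi,\zeta)-K(\zeta^*,\xi')|\leq C|K|_{m+1}\,|\zeta-\xi'|\,h^{-d}\la(\xi-\zeta)/h\ra^{-m-1}.$$
In the same way $K'(\zeta,\xi')-K'(\xi,\zeta^*)$ gains a factor $|\xi-\zeta|$. The Jacobians of the chart at $\zeta$ and $\zeta^*$ differ by $O(|\xi-\zeta|+|\zeta-\xi'|)$. Each of these factors yields $h$ at the cost of one order of decay, which proves (a).

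(b) By (V1), the field $v(\xi)\cdot\nabla_\xi+v(\xi')\cdot\nabla_{\xi'}$ annihilates $r(\xi)-r(\xi')$ on $\{|r|<1\}^2$. It therefore annihilates the indicator function in $\sigma K$, and derivatives fall only on $\beta$ and $K$.

(c) Write $v(\xi)-v(\xi')=V(\xi,\xi')(\xi-\xi')$, where $V$ and all its derivatives are bounded. By induction, $\delta_{v_1}\cdots\delta_{v_k}\phi$ is a finite sum of kernels $h^{-d}a(\xi,\xi')\,q^i\partial^j\hat\phi(q)$. Here $q=(\xi-\xi')/h$, the multi-indices satisfy $|i|,|j|\leq k$, and $a$ is bounded with all its derivatives. Finally $|\partial^j\hat\phi(q)|\leq C\|\phi\|_{C^{2m}}\la q\ra^{-2m}$.
\end{proof}

\subsection{Estimates Involving the Projection}

We write $\re K=(K+K^*)/2$ and $\omega(K,K')=\Tr(PKP^\perp K'P)$.

\begin{lemma}\label{norms}
(a) $\|PK\|_2+\|KP\|_2\leq Ch^{-d/2}|K|_{d+1}$, and
$$|\omega(K,K')|\leq Ch^{1-d}|K|_{d+1}|K'|_{d+1}.$$

(b) $P(\sigma K)P^\perp=0$, and $\|P^\perp(K-\sigma K)P\|\leq C_Nh^N|K|_{N+d+1}$ for every $N$.

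(c) $\|\re\sigma\phi\|\leq\|\re\phi\|_\infty+C\|\im\phi\|_\infty\log L+Ch\|\phi\|_{C^{2d+2}}$ for $\phi\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}
For (a), integrate the squares of the kernels. The bound on $\omega$ uses the fact that $\Gamma\setminus(\Gamma+hq)$ has measure $O(h|q|)$.

The first claim in (b) holds because $\Gamma=\{r<0\}$. For $\xi\notin\Gamma$ and $\xi'\in\Gamma$, the kernel of $K-\sigma K$ is $(1-\beta(\xi)\beta(\xi'))K$. It vanishes unless $|\xi-\xi'|$ exceeds a fixed constant, so Schur's test gives the second claim.

For (c), let $\phi_1$ be real. Then $\sigma\phi_1+(\sigma\phi_1)^*=\beta\phi_1\beta$, which deals with the real part of $\phi$. For the imaginary part we bound $\|\sigma\phi_1\|$. Let $k$ be the continuous function which vanishes outside $[0,3]$, equals $1$ on $[h^2,2]$, and is linear on the two remaining intervals. Then $|\hat k(t)|\leq C\min(1,|t|^{-1},h^{-2}t^{-2})$, so $\int|\hat k|\leq C\log L$. The operator
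$$\int\hat k(t)\,e^{itr}\beta\phi_1\beta\,e^{-itr}dt$$
therefore has norm at most $C\|\phi_1\|_\infty\log L$. Its kernel differs from that of $\sigma\phi_1$ only where $|r(\xi)-r(\xi')|\leq h^2$. Since $\nabla r\neq0$ on the support of $\beta$, Schur's test bounds the difference by $Ch|\phi_1|_{d+1}$.
\end{proof}

\section{The Approximate Factorisation}\label{factor}

This section is devoted to the following result.

\begin{prop}\label{poly}
Given $n\geq1$ and $A\geq1$, there are $M_1$, $L_0$ and $C$ with the following property. Suppose that $L\geq L_0$ and that $\phi\in C_c^\infty(B)$ satisfies
$$\|\re\phi\|_\infty\leq A\log L,\qquad\|\im\phi\|_\infty\leq\pi,\qquad\cN:=(1+\|\phi\|_{C^{M_1}})^{M_1}\leq L.$$
Then $\Delta(s\phi)\neq0$ for $0\leq s\leq1$, and
$$\Big|F(\phi)-\sum_{m=1}^n\frac1{m!}\kappa_m(\phi,\dots,\phi)\Big|\leq C\cN L^{d-n}.$$
\end{prop}

In particular $\kappa_m(\phi,\dots,\phi)=O(L^{d+1-m})$ for fixed $\phi$, as predicted in \cite{TCK}.

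In the proof $N$ is a large integer, and $c$ denotes exponents which are {\em independent of $N$}. A quantity is called {\em negligible} if it is $O(h^{N-c})$ uniformly in $s\in[0,1]$, operators being measured in norm. The integer $M_1$ is chosen after $N$, so large that $C\cN$ dominates the finitely many products of norms $|\phi|_m$ which occur. This is possible by Lemma \ref{algebra}(c).

\subsection{Construction of the Factors}

We look for $X(s)$ in the range of $\sigma$ such that $G(s)=e^{-X(s)}e^{s\phi}$ almost preserves $\Ran P$. We have $G'=ZG$, where
\begin{equation}\label{Z}
Z=e^{-X}\phi e^X-\int_0^1e^{-uX}X'e^{uX}du.
\end{equation}
As a formal series, $Z=Y-X'$ with
$$Y=\sum_{k\geq0}\frac{(-\ad X)^k\phi}{k!}-\sum_{k\geq1}\frac{(-\ad X)^kX'}{(k+1)!}.$$
Write $X=\sum_{j\geq1}s^jX_j$ and $Y=\sum_{j\geq0}s^jY_j$. Then $Y_0=\phi$, and $Y_j$ involves only $\phi$ and $X_1,\dots,X_j$. So we may define recursively
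$$(j+1)X_{j+1}=\sigma Y_j.$$
Each term of $Y_j$ is built from $j+1$ copies of $\phi$ by means of $j$ commutators and some applications of $\sigma$. By Lemma \ref{algebra},
\begin{equation}\label{gain}
|Y_j|_m+|X_{j+1}|_m\leq Ch^j|\phi|_{m+j}^{j+1}.
\end{equation}

From now on $X$ denotes the finite sum $\sum_{j=1}^Ns^jX_j$, and $G$ and $Z$ are formed from it. Let $W(s)$ be the operator $Pe^{s\phi}P$ on $\Ran P$.

\begin{lemma}\label{inverse}
For $N$ and then $L$ sufficiently large, $\|e^{uX}\|\leq CL^c$ for $|u|\leq1$, the operator $W(s)$ is invertible, and $e^{s\phi}W(s)^{-1}P-e^XPe^{-X}$ is negligible.
\end{lemma}

\begin{proof}
Since $h\cN\leq1$, (\ref{gain}) gives $X=s\sigma\phi+O(1)$. By Lemma \ref{norms}(c), $\|\re X\|\leq c\log L+C$, and the first claim follows. The same bound holds for $e^{u\phi}$, and hence for $G$.

Apply Taylor's formula of order $N$ in $u$ to the conjugations by $e^{uX}$ in (\ref{Z}). The remainders are averages of conjugates of $(\ad X)^N\phi$ and $(\ad X)^NX'$, so they are negligible. What is left is a polynomial in $s$. Its coefficient of $s^j$ is $O(h^j\cN)$, and equals $Y_j-\sigma Y_j$ for $j<N$. By Lemma \ref{norms}(b), $P^\perp ZP$ is negligible. Moreover $Z=\phi-\sigma\phi+O(1)$.

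Let $Z_0=Z-P^\perp ZP$, and solve $G_0'=Z_0G_0$ with $G_0(0)=1$. Then $G_0^{\pm1}$ preserve $\Ran P$. They have norm at most $CL^c$, because $\|\re Z_0\|\leq c\log L+C$. Now
$$(G_0^{-1}G)'=G_0^{-1}P^\perp ZPG$$
is negligible, and therefore so is $e^{s\phi}-e^XG_0$.

By Lemma \ref{norms}(b), $Pe^{\pm X}=Pe^{\pm X}P$. Hence $Pe^XG_0P$ is invertible on $\Ran P$, with inverse $G_0^{-1}Pe^{-X}$ of norm at most $CL^c$. A Neumann series shows that $W(s)$ is invertible and that $W(s)^{-1}P-G_0^{-1}Pe^{-X}$ is negligible. Multiplying by $e^{s\phi}$ finishes the proof.
\end{proof}

\subsection{Integrating the Differential of the Determinant}

\begin{proof}[Proof of Proposition \ref{poly}]
We have $\Delta(s\phi)=\det W(s)\neq0$. By Lemmas \ref{schatten} and \ref{inverse},
$$\frac d{ds}F(s\phi)=\Tr\big(P\phi e^{s\phi}W(s)^{-1}P\big)=\Tr\big(P\phi e^XPe^{-X}\big)+\mbox{negligible}.$$
Now $[X,P]=P^\perp XP$, so
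$$e^XPe^{-X}=P+\int_0^1e^{uX}P^\perp XPe^{-uX}du.$$
As $P\phi$ is trace class and $Pe^{-uX}P=Pe^{-uX}$, it follows that
$$\Tr\big(P\phi e^XPe^{-X}\big)=\Tr(P\phi P)+\int_0^1\Tr\big(Pe^{-uX}\phi e^{uX}P^\perp XP\big)du.$$
Expand $e^{-uX}\phi e^{uX}$ to order $N$ once more. The remainder contributes a negligible amount, because
$$\|Pe^{-uX}(\ad X)^N\phi\|_2\leq CL^c\|P(\ad X)^N\phi\|_2$$
and Lemma \ref{norms}(a) applies to this and to $XP$. We arrive at
$$\frac d{ds}F(s\phi)=\Tr(P\phi P)+\sum_{k<N}\frac{\omega\big((-\ad X)^k\phi,X\big)}{(k+1)!}+\mbox{negligible}.$$
The sum is a polynomial in $s$ without constant term. Its coefficient of $s^j$ is homogeneous of degree $j+1$ in $\phi$ and contains $j-1$ commutators. By Lemmas \ref{algebra} and \ref{norms}(a), this coefficient is $O(h^{j-d}\cN)$.

Fix $N$ large and integrate over $s\in[0,1]$. This gives
\begin{equation}\label{homog}
F(\phi)=\sum_{m=1}^np_m(\phi)+O(h^{n-d}\cN),
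\end{equation}
where $p_m(\zeta\phi)=\zeta^mp_m(\phi)$ for complex $\zeta$. On the disc $|\zeta|\leq(2+2\|\phi\|_\infty)^{-1}$, the function $F(\zeta\phi)$ is holomorphic and (\ref{homog}) applies to $\zeta\phi$. Cauchy's inequalities show that for $m\leq n$
$$p_m(\phi)-\kappa_m(\phi,\dots,\phi)/m!=O\big(h^{n-d}\cN(1+\|\phi\|_\infty)^n\big).$$
Increasing $M_1$ by $n$ completes the proof.
\end{proof}

\section{The Cumulant of Order $d+1$}\label{top}

\subsection{A Local Index}

Let $E$ be any non-empty finite set, and let $b$ be a real function on its subsets with $b(\emptyset)=b(E)=0$. Define
$$\iota(b)=\sum_{\rm chains}(-1)^m\prod_{l=1}^m1_{\{b(S_l)<0\}}.$$
For $E=\{0,\dots,d\}$, let $\iota_r(\xi,q)$ be the value of $\iota$ on $S\mapsto r(\xi+q_S)-r(\xi)$. This is Banchoff's index \cite{Ba} of the function $r$ at a vertex of the triangulation used in \cite{TK}.

For almost every $(\xi,q)$, exactly one of the $m+1$ points $\xi,\xi+q_{S_1},\dots,\xi+q_{S_m}$ in (\ref{corr}) maximises $r$. If that point lies in $\Gamma$, so do the others. We can make it the base point by translating $\xi$ and cyclically permuting the blocks of the ordered partition. Each chain then occurs $m+1$ times, so
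\begin{equation}\label{local}
\fs_\Gamma(q)=\int_\Gamma\iota_r(\xi,q)\,d\xi\qquad\mbox{for almost every }q.
\end{equation}

We identify a vector $a=(a_j)_{j\in E}$ of sum zero with the set function $a(S)=\sum_{j\in S}a_j$. The measure $da$ is Lebesgue measure in any $|E|-1$ of the coordinates.

\begin{lemma}\label{volume}
(a) If $\iota(a+b)\neq0$ then $|a_j|\leq2|E|\max|b|$ for all $j$.

(b) Let $E=\{0,\dots,d\}$, let $H$ be a symmetric matrix, and let $b(S)=\frac12Hq_S\cdot q_S$. Then
$$\int\iota(a+b)\,da=\det(q^THq).$$
\end{lemma}

\begin{proof}
(a) The number $1-\iota(a+b)$ is the Euler characteristic of the order complex of $\{S:(a+b)(S)<0\}$. Suppose that $a_j<-2\max|b|$. Then this poset contains $\{j\}$ and is stable under $S\mapsto S\cup\{j\}$. The inclusions $S\subset S\cup\{j\}\supset\{j\}$ contract it to a point, so $\iota(a+b)=0$. Since the $a_j$ sum to zero, (a) follows.

(b) For symmetric real weights $c_{ij}$ on a finite set $E$, put $b(S)=\frac12\sum_{i\in S,j\notin S}c_{ij}$ and $J_E=\int\iota(a+b)\,da$. Our $b$ has this form with $c_{ij}=-Hq_i\cdot q_j$. We claim that $J_E$ is the sum, over the spanning trees on $E$, of the product of the weights of the edges. (For positive weights this is the classical formula for the volume of a graphical zonotope, see \cite{P}.) Both sides equal $1$ when $|E|=1$.

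By scaling, $\int\iota(a+tb)\,da=t^{|E|-1}J_E$ for $t>0$. Differentiate at $t=1$. We may do so term by term, after inserting a smooth cutoff equal to $1$ on the support, because the linear forms $a(S_l)$ along a chain are independent. Each proper non-empty $S$ contributes $b(S)$ times an integral over the hyperplane $(a+b)(S)=0$.

On that hyperplane, the sum over the chains through $S$ is the product of the indices of $U\mapsto(a+b)(U)$ on $S$ and of $U\mapsto(a+b)(S\cup U)$ on $E\setminus S$. These two set functions differ by additive ones from those formed with the restricted weights. The integral therefore factorises, and
$$(|E|-1)J_E=\sum_{\emptyset\neq S\subsetneq E}b(S)\,J_SJ_{E\setminus S}.$$
Deleting an edge from a tree shows that the sum over trees obeys the same recursion. This proves the claim. The Laplacian matrix of our weights is $(Hq_i\cdot q_j)_{i,j\in E}$, so (b) follows from the matrix-tree theorem.
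\end{proof}

For a Schwartz function $\Phi(q)$ let $\|\Phi\|_*=\sup\la q\ra^{M_0}(|\Phi|+|\nabla\Phi|)$, where $M_0$ is a sufficiently large integer depending on $d$.

\begin{lemma}\label{regular}
If $\nabla r(\xi)\neq0$, then for small $h$
$$\Big|\int\iota_r(\xi,hq)\Phi(q)\,dq\Big|\leq Ch^{d+1}\|\Phi\|_*.$$
The estimate is uniform in $r$ and $\xi$, given upper and lower bounds for $|\nabla r(\xi)|$ and bounds for the second and third derivatives of $r$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $u=\nabla r(\xi)$ and $H=\nabla^2r(\xi)$. Write $q_j=p_j+ha_ju/|u|^2$ with $p_j\perp u$, so that $dq=(h/|u|)^d\,dp\,da$. The set function
$$b'(S)=h^{-2}\big(r(\xi+hq_S)-r(\xi)\big)$$
equals $a(S)+O(|q|^2)$. By Lemma \ref{volume}(a), the integrand vanishes unless $|a|\leq C|q|^2$. If also $|q|\leq h^{-1/2}$, then $|q-p|\leq|q|/2$. The decay of $\Phi$ therefore lets us restrict the integral to the set where $|p|\leq h^{-1/2}$ and $|a|\leq C_0|p|^2$, for a large constant $C_0$.

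On this set $|q-p|\leq Ch|p|^2$. Hence $b'=a+b_p+O(h|p|^3)$, where $b_p(S)=\frac12Hp_S\cdot p_S$. The indices of $b'$ and $a+b_p$ are bounded, and they differ only if $|(a+b_p)(S)|\leq Ch|p|^3$ for some proper non-empty $S$. Those $a$ form a set of measure $O(h|p|^{2d+1})$. We may also replace $\Phi(q)$ by $\Phi(p)$, by the mean value theorem.

Up to $O(h^{d+1}\|\Phi\|_*)$, the integral is thus
$$(h/|u|)^d\int_{|p|\leq h^{-1/2}}\Phi(p)\int\iota(a+b_p)\,da\,dp.$$
The inner integral is $\det(p^THp)$. This is zero, because the $d$ vectors $p_j$ lie in a hyperplane.
\end{proof}

\subsection{The Limit of the Density Correlation}

\begin{prop}\label{euler}
For large $L$ and $\phi_j\in C_c^\infty(B)$,
$$|\kappa_{d+1}(\phi_0,\dots,\phi_d)-\chi(\Gamma)T(\phi_0,\dots,\phi_d)|\leq CL^{-1}\prod_j\|\phi_j\|_{C^{M_0}}.$$
\end{prop}

\begin{proof}
For a matrix $g$ near the identity put $r_g=r+\beta\,(r\circ g^{-1}-r)$. Then $\{r_g<0\}=g\Gamma$, and $r_g$ has no critical point in $\{|r|\leq2\}$. Apply (\ref{local}) to $r$ and to $r_g$. Points of $\{|r|\leq2\}$ are covered by Lemma \ref{regular}. Where $r(\xi)<-2$, the indices $\iota_r(\xi,hq)$ and $\iota_{r_g}(\xi,hq)$ agree unless $h|q|$ exceeds a fixed constant. Hence, uniformly in $g$,
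\begin{equation}\label{invariance}
\Big|\int(\fs_{Lg\Gamma}-\fs_{L\Gamma})\,\Phi\,dq\Big|\leq CL^{-1}\|\Phi\|_*.
\end{equation}
Take $g$ to be a scalar and sum a geometric series. We find that $\fs_{L\Gamma}$ converges to a tempered distribution $U$, with error at most $CL^{-1}\|\Phi\|_*$ on $\Phi$. Since $\fs_{g\Gamma}(gq)=\det g\cdot\fs_\Gamma(q)$, (\ref{invariance}) also gives
\begin{equation}\label{covariance}
U(gq)=\det g\cdot U(q)
\end{equation}
for $g$ near the identity. By (\ref{fourier}) it remains to prove that $U=\chi(\Gamma)|\det q|$.

Let $q$ range over a compact set of invertible matrices. By Lemma \ref{volume}(a), $\iota_r(\xi,hq)$ vanishes unless $|\nabla r(\xi)|\leq Ch$. In that case $\xi=\xi_c+hy$, with $\xi_c$ a critical point and $y$ bounded. If $H=\nabla^2r(\xi_c)$, then
$$h^{-2}\big(r(\xi+hq_S)-r(\xi)\big)\longrightarrow Hy\cdot q_S+\tfrac12Hq_S\cdot q_S.$$
Substitute $a_j=Hy\cdot q_j$. By dominated convergence and Lemma \ref{volume}(b), the contribution of $\xi_c$ to $\fs_{L\Gamma}(q)$ tends boundedly to
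$$\frac{\det(q^THq)}{|\det H\det q|}=\sgn\det H\cdot|\det q|.$$
By (\ref{morse}), $U_0=U-\chi(\Gamma)|\det q|$ is supported on $\{\det q=0\}$. This much agrees with \cite{TK}.

The distribution $U_0$ has finite order, so $(\det q)^kU_0=0$ for some $k\geq0$. Suppose that the least such $k$ is positive, and let $U_1=(\det q)^{k-1}U_0$. By (\ref{covariance}), the generators of left multiplication by $GL_d$ act on $U_1$ by the same scalars as on $(\det q)^k$.

We use two classical identities \cite{HU}. Capelli's identity expresses $\det q\,\det\partial_q$ as a polynomial in these generators. Taking formal transposes, the same is true of $\det\partial_q\circ\det q$. Cayley's identity states that
$$\det\partial_q\,(\det q)^{k+1}=(k+1)\cdots(k+d)(\det q)^k.$$
It follows that $0=\det\partial_q(\det q\cdot U_1)=(k+1)\cdots(k+d)U_1$. This contradicts the choice of $k$, so $U_0=0$.
\end{proof}

\section{The Logarithmic Divergence}\label{logs}

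We first turn $T$ into an integral over lines, then evaluate it for the regions $A_j$, and finally assemble the proof of Theorem \ref{mainthm}.

\subsection{An Integral over Lines}

Let $\nabla_j$ denote the gradient acting on the factor $\phi_j$ of a tensor product. For $\nu,t\in\R^d$ put
$$R(\nu,t)=\int\big[\det(\nabla_1,\dots,\nabla_d)^2\,\phi_0\otimes\dots\otimes\phi_d\big](x,x+t_1\nu,\dots,x+t_d\nu)\,dx.$$
We use the norm $\|x\|_o=\max_{j\in E}x_j-\min_{j\in E}x_j$ on $\R^d$, where $x_0=0$ as before. Its unit sphere $\Sigma$ carries the measure $d\nu$ for which Lebesgue measure is $\rho^{d-1}d\rho\,d\nu$.

\begin{lemma}\label{lines}
For $\phi_j\in C_c^\infty(\R^d)$,
$$T(\phi_0,\dots,\phi_d)=\frac{(-1)^{d+1}}{(2\pi)^{2d}}\int_\Sigma\int_{\R^d}R(\nu,t)\log\|t\|_o\,dt\,d\nu.$$
\end{lemma}

\begin{proof}
With $\Theta(q)=(\det q)^2\prod_j\hat\phi_j(q_j)$ we have
\begin{equation}\label{R}
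R(\nu,t)=(-2\pi)^d\int\Theta(q)e^{i\nu\cdot qt}dq.
\end{equation}
This is a Schwartz function of the matrix $\nu t^T$. As $\Theta$ vanishes on singular matrices, Fourier inversion gives
\begin{equation}\label{zero}
\int_{\R^d}R(\nu,t)\,dt=0\quad(\nu\neq0),\qquad\int_{\R^d}R(\nu,t)\,d\nu=0\quad(t\neq0).
\end{equation}
For a Schwartz function $m$ on $\R^d$ with $m(0)=0$, the formula for the Fourier transform of the logarithm reads
$$\int\log|t|\int m(a)e^{ia\cdot t}da\,dt=-\frac{(2\pi)^d}{|S^{d-1}|}\int m(a)|a|^{-d}da.$$
Apply this to the image of $\Theta\,dq$ under $q\mapsto q^T\nu$, and integrate over $\nu\in S^{d-1}$. The volume of an ellipsoid gives $\int_{S^{d-1}}|q^T\nu|^{-d}d\nu=|S^{d-1}|/|\det q|$. We obtain the stated formula with the Euclidean norm and sphere in place of $\|\cdot\|_o$ and $\Sigma$.

The function $\log(\|t\|_o/|t|)$ is homogeneous of degree $0$. Using polar coordinates for $t$ and moving the radius onto $\nu$, we see from the second identity in (\ref{zero}) that it contributes nothing. Finally, rescale each $\nu$ so that it lies on $\Sigma$, and rescale $t$ inversely. This preserves the measure $dt\,d\nu$ and changes the logarithm by a function of $\nu$. By the first identity in (\ref{zero}), the integral is unchanged.
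\end{proof}

\subsection{Evaluation at the Junction}

\begin{prop}\label{junction}
Let $\lambda\in C^\infty[0,1]$ be complex valued with $\lambda(0)=0$. Put $\phi_j=\lambda(w_j^\ep)$ and $\Psi(u,v)=\lambda(\theta(u)\theta(v))$. Then, with an implied constant depending only on $d$,
$$T(\phi_0,\dots,\phi_d)=(-1)^d\frac{(d+1)!}{(2\pi)^{2d}}\,\lambda(1)^{d+1}\log^d\frac1\ep+O\Big(\|\Psi\|_{C^2}^{d+1}\log^{d-1}\frac1\ep\Big).$$
\end{prop}

\begin{proof}
The permutations of $E$ act on $\R^d\cong\R^{d+1}/\R(1,\dots,1)$. They preserve volume and $\|\cdot\|_o$, and they permute the $\phi_j$. By (\ref{R}), $R$ is invariant under their simultaneous action on $\nu$ and $t$. So in Lemma \ref{lines} we may restrict to $0=\nu_0<\nu_1<\dots<\nu_d=1$ and multiply by $(d+1)!$. The gaps $g_j=\nu_j-\nu_{j-1}$ are positive and sum to $1$, and $d\nu=dg:=dg_1\cdots dg_{d-1}$.

Fix such a $\nu$. Introduce linear coordinates $(t,\ell)\in\R\times\R^{d-1}$ by
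$$x_j-x_{j-1}=g_j(t-\tau_j),\qquad\tau_j=\ell_1+\dots+\ell_{j-1}\qquad(1\leq j\leq d).$$
Thus $\ell$ labels the lines of direction $\nu$, and $t$ is the parameter along them. We have $dx=g_1\cdots g_d\,dt\,d\ell$, while the squared determinant of gradients acquires the factor $(g_1\cdots g_d)^{-2}$. The inner integral in Lemma \ref{lines} becomes
\begin{equation}\label{inner}
\frac1{g_1\cdots g_d}\int\log\big(\max t_j-\min t_j\big)\Big[\det(\nabla_1,\dots,\nabla_d)^2\bigotimes_j\phi_j\Big]\,dt_0\cdots dt_d\,d\ell.
\end{equation}
Here gradients are taken in the new coordinates, and the $j$-th factor is evaluated at $(t_j,\ell)$.

{\em Only neighbouring walls matter.} For $0<j<d$ let
$$\tilde\phi_j=\Psi\Big(\frac{x_j-x_{j-1}}\ep,\frac{x_j-x_{j+1}}\ep\Big)=\Psi\Big(\frac{g_j(t-\tau_j)}\ep,\frac{g_{j+1}(\tau_{j+1}-t)}\ep\Big),$$
and let $\tilde\phi_j=\phi_j$ for $j=0,d$. We claim that the integrand of (\ref{inner}) is unchanged when every $\phi_j$ is replaced by $\tilde\phi_j$. Both integrands vanish unless each $(t_j,\ell)$ lies in the support of $\tilde\phi_j$, so assume that it does. Then $t_0<\tau_1<t_1<\dots<\tau_d<t_d$.

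Each $x_m-x_{m-1}$ increases with $t$. At $t_j$ it is therefore at least $\ep$ for $m\leq j$, and at most $-\ep$ for $m>j$. So $(x_j-x_k)(t_j)\geq2\ep$ when $|j-k|\geq2$. Moreover, for $k<j<d$,
$$(x_j-x_k)(t_j)\leq(x_d-x_k)(t_d)-(x_d-x_j)(t_d)\leq1-2\ep.$$
The same bound holds for $0<j<k$, by comparison with $t_0$. Hence, for $0<j<d$, all factors of (\ref{cells}) other than the two retained in $\tilde\phi_j$ are equal to $1$ to infinite order at $(t_j,\ell)$. This proves the claim.

{\em Integration along the line.} The logarithm in (\ref{inner}) is now $\log(t_d-t_0)$. So every term containing $\partial_{t_j}$ with $0<j<d$ integrates to zero. What remains of the squared determinant is $\partial_{t_d}^2$ times the squared determinant of the $\ell$-gradients of the factors $1,\dots,d-1$. The integral $\int\tilde\phi_j\,dt=U_j(\ell_j)$ depends on $\ell_j$ alone, so only the diagonal term of this smaller determinant survives. After two integrations by parts in $t_d$ we find
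\begin{equation}\label{exact}
T=(-1)^d\frac{(d+1)!}{(2\pi)^{2d}}\int\frac{dg}{g_1\cdots g_d}\int V(\ell)\prod_{j=1}^{d-1}U_j''(\ell_j)\,d\ell,
\end{equation}
where
$$V(\ell)=\iint\frac{\phi_0(t_0,\ell)\phi_d(t_d,\ell)}{(t_d-t_0)^2}\,dt_0\,dt_d,\qquad
U_j''(l)=\frac{g_jg_{j+1}}{\ep^2}\int\Psi_{uv}\Big(\frac{g_jt}\ep,\frac{g_{j+1}(l-t)}\ep\Big)dt.$$
The mixed derivative $\Psi_{uv}$ is supported in $[1,2]^2$ and has integral $\lambda(1)$. Therefore
\begin{equation}\label{mass}
\int U_j''=\lambda(1),\qquad\int|U_j''|\leq\|\Psi\|_{C^2},
\end{equation}
and $U_j''$ is supported between $\ep/g_j+\ep/g_{j+1}$ and twice this number.

{\em The two outer regions.} Let $\rho=\ep\sum_jg_j^{-1}$, and let $\ell$ lie in the support of $\prod U_j''$. Then $0=\tau_1\leq\dots\leq\tau_d\leq4\rho$. Since $x_0-x_k=\sum_{m\leq k}g_m(\tau_m-t)$, the function $\phi_0(\cdot,\ell)$ is supported in $[-1,-\ep/g_1]$. If $\rho\leq1/12$, it equals $\lambda(1)$ on $[-1/2,-2\rho]$. Likewise $\phi_d(\cdot,\ell)$ is supported in $\tau_d+[\ep/g_d,1]$, and for $\rho\leq1/12$ it equals $\lambda(1)$ on $\tau_d+[2\rho,1/2]$.

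On the two supports we have $t_d-t_0\geq2\rho$. We also have $t_d-t_0\leq2$, because $x_d-x_0$ has slope $1$ in $t$ and takes values in $[-1,1]$ there. Hence $V=0$ if $\rho>1$, while for $\rho\leq1$
$$V(\ell)=\lambda(1)^2\log(1/\rho)+O(\|\Psi\|_\infty^2).$$
By (\ref{mass}), the integral over $\ell$ in (\ref{exact}) is $\lambda(1)^{d+1}\log(1/\rho)+O(\|\Psi\|_{C^2}^{d+1})$ for $\rho\leq1$, and is zero otherwise.

{\em Integration over directions.} On the part of the simplex where $g_k$ is the largest gap, use the coordinates $n_j=\log(g_k/g_j)\geq0$ for $j\neq k$. Then $dg/(g_1\cdots g_d)=dn$ and $\log(1/\rho)=\log(1/\ep)-\max n_j+O(1)$. The set $\{\rho\leq1\}$ has measure $O(\log^{d-1}(1/\ep))$, and
$$\int_{[0,\infty)^{d-1}}\big(\log(1/\ep)-\max n_j\big)_+dn=\frac1d\log^d\frac1\ep.$$
Summing over the $d$ values of $k$ proves the proposition.
\end{proof}

\subsection{The Multipartite Information}

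\begin{proof}[Proof of Theorem \ref{mainthm}]
We choose the parameters in the following order. Let $a=2(d+1)/\gamma$. Let $M_1$ be given by Proposition \ref{poly} with $n=d+1$ and $A=a+2$, increased if necessary so that $M_1\geq\max(M_0,d+1)$. Put
$$M=M_1^2,\qquad\delta=1/(4M),\qquad\eta=\delta/a,$$
so that $\eta M\leq\gamma/2$. Finally take $\mu$ from Lemma \ref{almost}, with $\delta(N-M)\geq d+1$.

For non-real $z$ in the support of $\mu$, let $\phi_S=\log(1-w_S/z)$, using the principal branch, and write $\phi_j=\phi_{\{j\}}$. Then
$$\phi_S=\sum_{j\in S}\phi_j,\qquad\Delta(\phi_S)=\det(1-Pw_SP/z).$$
Also $|\im\phi_S|\leq\pi$ and $|\re\phi_S|\leq\log(2/|y|)$.

For $t\in[0,1]$ we have $|z-t|\geq\vartheta\varrho$ and $\min(t,1-t)\leq|z-t|+2\varrho\leq3|z-t|/\vartheta$. Hence
$$|z-t|\geq\tfrac13\vartheta\varrho^\eta\min(t,1-t)^{1-\eta}.$$
The definition of a window and the chain rule now give $\|\phi_S\|_{C^k}\leq C(\ep\vartheta\varrho^\eta)^{-k}$ for $k\geq1$. In particular
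\begin{equation}\label{size}
(1+\|\phi_S\|_{C^{M_1}})^{M_1}\leq C(\ep\vartheta\varrho^\eta)^{-M}\leq C\ep^{-M}\vartheta^{-M}\varrho^{-\gamma/2}.
\end{equation}
The same bounds hold for $|T(\phi_0,\dots,\phi_d)|$, so we may define
\begin{equation}\label{limit}
\cJ_f(w_0,\dots,w_d)=(-1)^d\int\re T(\phi_0,\dots,\phi_d)\,\mu\,dA.
\end{equation}
By Lemma \ref{almost}(a), $\cI_f-\chi(\Gamma)\cJ_f=\int e(z)\,\mu\,dA$, where
$$e(z)=\sum_{S}(-1)^{|S|+1}\log|\Delta(\phi_S)|-(-1)^d\chi(\Gamma)\re T(\phi_0,\dots,\phi_d).$$

Suppose first that $\varrho\geq L^{-a}$ and $\vartheta\geq L^{-\delta}$. Then $|\re\phi_S|\leq A\log L$, and the middle term of (\ref{size}) is at most $CL^{3/4}$. So Proposition \ref{poly} applies for large $L$. By multilinearity, the alternating sum $\sum_S(-1)^{|S|+1}\kappa_m(\phi_S,\dots,\phi_S)/m!$ vanishes for $m\leq d$. For $m=d+1$ it equals $(-1)^d\kappa_{d+1}(\phi_0,\dots,\phi_d)$. Propositions \ref{poly} and \ref{euler} thus give
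$$|e(z)|\leq CL^{-1}\ep^{-M}\vartheta^{-M}\varrho^{-\gamma/2}.$$
Since $|\mu|\,dA\leq C\varrho^{\gamma-1}\vartheta^Ndx\,d\vartheta$, these $z$ contribute $O(L^{-1}\ep^{-M})$.

For the remaining $z$, Lemma \ref{almost}(a) and (\ref{size}) give $|e(z)|\leq CL^d\vartheta^{-M}\varrho^{-\gamma/2}$. Their contribution is at most
$$CL^d\big(L^{-a\gamma/2}+L^{-\delta(N-M)}\big)\leq CL^{-1}.$$
This proves the estimate in part 1). Applying it to a ball and letting $L\to\infty$ shows that (\ref{limit}) has the same value for all sufficiently large $N$. So $\cJ_f$ depends only on $f$ and the windows.

For part 2), apply Proposition \ref{junction} with $\lambda(t)=\log(1-t/z)$. The chain rule estimate above gives $\|\Psi\|_{C^2}\leq C(\vartheta\varrho^\eta)^{-2}$. As $2(d+1)\leq M$, the error term is integrable against $|\mu|\,dA$. The main term is evaluated by Lemma \ref{almost}(b), and the error in part 1) is $O(L^{-3/4})$.

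Part 3) follows from Propositions \ref{euler} and \ref{junction} with $\lambda(t)=t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constants}]
Substituting $t=(1+e^s)^{-1}$ in (\ref{cd}) gives, for small real $k$,
\begin{equation}\label{generating}
\sum_{d\geq1}\frac{c_d(f)}{(d+1)!}k^{d+1}=\frac{k\sin\pi k}{\pi}\int_{\R}f\Big(\frac1{1+e^s}\Big)e^{ks}ds.
\end{equation}
Let $p(s)=e^s(1+e^s)^{-2}$, so that $\int p(s)e^{ks}ds=\pi k/\sin\pi k$. As a function of $s$, $(1-\alpha)f_\alpha$ has second derivative $\alpha^2p(\alpha s)-\alpha p(s)$. After two integrations by parts, the right hand side of (\ref{generating}) becomes
$$\frac1{1-\alpha}\Big(\frac{\sin\pi k}{\sin(\pi k/\alpha)}-\alpha\Big).$$
This is (iii). Its limit as $\alpha\to1$ is
$$1-\pi k\cot\pi k=2\sum_{n\geq1}\zeta(2n)k^{2n},$$
which gives (i). Finally $f_Q=sp(s)$, and for this function the right hand side of (\ref{generating}) is $k(1-\pi k\cot\pi k)$. This gives (ii).
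\end{proof}

\noindent{\bf Remark.} For $d=3$, case (i) gives $1/(5\pi^2)$, and for $d=2$, case (ii) gives $3/(4\pi^2)$. These are the constants in (\ref{tck}). For $d=2$, part 3) of the theorem gives the coefficient $3/(8\pi^4)$ stated in \cite{TK}. The R\'enyi coefficient in dimension three is $(1+\alpha)(7-3\alpha^2)/(40\pi^2\alpha^3)$.

\end{document}
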